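\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\allowdisplaybreaks

\title{Integrability of a Particle\\ with an Arbitrary Nonholonomic Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every smooth natural system with two degrees of freedom is locally, up to a change of time, the reduction of a particle in Euclidean three-space with one nonholonomic constraint, and we describe the corresponding constraints. In particular, all integrable metrics and potentials occur. We also find the constraints with a reducing multiplier in closed form, and show that their free motion can be nonintegrable. The Bertrand--Darboux theorem is extended to arbitrary constraints and to potentials depending on all three coordinates, which gives new integrable potentials for the Heisenberg system.
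\end{abstract}

\section{Introduction}
A particle in $\mathbb R^3$ subject to a holonomic constraint moves on a surface, and its integrability depends on the induced metric and on the potential. The simplest nonholonomic counterpart of this problem is a particle subject to a constraint of Chaplygin type
\begin{gather}\label{con}
\dot q_3=a_1(q_1,q_2)\dot q_1+a_2(q_1,q_2)\dot q_2,
\end{gather}
see \cite{bl03}. For a potential $V(q_1,q_2)$ the motion reduces to the plane. Sometimes the reduced equations become Hamiltonian after a change of time $d\tau=N(q_1,q_2)dt$, and then $N$ is called a reducing multiplier.

Two such constraints are well understood. Bizyaev, Borisov and Mamaev \cite{bbm15} showed that $\dot q_3=q_2\dot q_1$ leads to the flat metric, whereas the Heisenberg constraint
\begin{gather}\label{heis}
\dot q_3=q_2\dot q_1-q_1\dot q_2
\end{gather}
leads to a hemisphere. Continuing \cite{ts15}, Grigoryev, Sozonov and Tsiganov \cite{gst16} obtained a Bertrand--Darboux theorem for \eqref{heis} and potentials $V(q_1,q_2)$, together with St\"ackel and Lax matrices. Closely related Newton equations on the plane were studied in \cite{rml99}. Basalaev and Agapov \cite{ba23} found quadratic integrals for one potential depending on $q_3$, with the sub-Riemannian kinetic energy in place of the Euclidean one.

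These examples led to three problems. In \cite[Section~4]{gst16} it is proposed to describe all the constraints which give integrable metrics and potentials after reduction. In \cite[Section~6]{bbm15} it is proposed to parameterize the constraints with a reducing multiplier, and to decide whether their free motion is always integrable.

Our purpose is to answer these questions, the first two in the local setting. The main result is Proposition~\ref{p-main}: \emph{every} smooth metric is locally the reduced metric of a nonholonomic constraint, and the constraints with a given reduced system depend on three functions of one variable. The other two problems are solved in Propositions~\ref{p-mult} and~\ref{p-chaos}. We then remove both restrictions from the Bertrand--Darboux theorem of \cite{gst16}, namely the special form of the constraint and the condition $\partial V/\partial q_3=0$.

The notation is fixed in Section~\ref{s-def}. Section~\ref{s-red} is devoted to the three problems. In Section~\ref{s-st} we describe the systems with a quadratic integral and obtain integrable Heisenberg systems with rotational and screw symmetry.

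\subsection{Main definitions}\label{s-def}
All functions are of class $C^\infty$ and all considerations are local, unless stated otherwise. The equations of motion with a constraint $(b(q),p)=0$, $b\neq0$, are
\begin{gather*}
\dot q=p,\qquad \dot p=-\nabla V+\lambda b .
\end{gather*}
Let $e_1$, $e_2$ be an orthonormal frame of the plane field $D=b^\perp$, and put $\nu=b/|b|$. We regard vector fields also as differential operators. Projecting the equations onto $D$, we get
\begin{gather}\label{eqm}
\dot q=w_1e_1+w_2e_2,\qquad
\dot w_1=\omega(\dot q)w_2-e_1V,\qquad
\dot w_2=-\omega(\dot q)w_1-e_2V,
\end{gather}
where $\omega=(de_1,e_2)$. The energy $H_1=\frac12(w_1^2+w_2^2)+V$ is conserved.

For the constraint \eqref{con} we have $b=(-a_1,-a_2,1)$ and put $\alpha=a_1dq_1+a_2dq_2$. We call this constraint \emph{nonholonomic} if $d\alpha$ vanishes nowhere. The frame can be chosen independent of $q_3$ and projected to the plane. For $V=V(q_1,q_2)$ the reduced equations then have the same form \eqref{eqm}.

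Equations \eqref{eqm} make sense for any frame $e_1$, $e_2$ and any 1-form $\omega$ on a surface. We call $(e_1,e_2,\omega)$ a \emph{kinetic structure}. It is understood up to a rotation of the frame by an angle $\theta(q)$, which adds $d\theta$ to $\omega$, and a reflection, which changes the sign of $\omega$. In other words, it is a Riemannian metric with a metric connection, possibly with torsion. The substitution
\begin{gather*}
(e_1,e_2,\omega)\to(e_1/N,e_2/N,\omega),\qquad N>0,
\end{gather*}
amounts to the change of time $d\tau=Ndt$, for all potentials at once. We call these two structures \emph{equivalent}. Their equations \eqref{eqm} have the same first integrals as functions of $q$ and $w$.

If $e_1=h_1^{-1}\partial_u$, $e_2=h_2^{-1}\partial_v$ and $\omega$ is the Levi-Civita form
\begin{gather}\label{lc}
\omega=-\frac{\partial_vh_1}{h_2}\,du+\frac{\partial_uh_2}{h_1}\,dv,
\end{gather}
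then \eqref{eqm} is the natural Hamiltonian system with the metric $h_1^2du^2+h_2^2dv^2$ and the potential $V$. Accordingly, $N$ is a \emph{reducing multiplier} if $\omega$ is the Levi-Civita form of the frame $e_i/N$. The metric in which this frame is orthonormal is the \emph{reduced metric}.

\section{Reduced systems on the plane}\label{s-red}

\subsection{Constraints with a reducing multiplier}
For a nonholonomic constraint, $\alpha\neq0$ on an open dense set. Near a point of this set we can write $\alpha=a\,dv$ and complete $v$ to orthogonal coordinates,
\begin{gather}\label{orth}
dq_1^2+dq_2^2=h_1^2du^2+h_2^2dv^2,\qquad \dot q_3=a(u,v)\dot v,\qquad a\neq0 .
\end{gather}
In Cartesian coordinates the existence of a multiplier is a nonlinear equation of second order \cite[equation~(15)]{bbm15}. In the coordinates \eqref{orth} it can be integrated.

\begin{proposition}\label{p-mult}
The constraint \eqref{orth} has a reducing multiplier $N$ if and only if $N=N(u)$ and
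\begin{gather}\label{par}
N^2a^2=C(v)-\int_{u_0}^u h_2^2\,\frac{dN^2}{du}\,du
\end{gather}
for some function $C(v)$. In this case it is nonholonomic exactly where $N'\neq0$, and the reduced metric is
\begin{gather}\label{redm}
N^2\big(h_1^2du^2+(h_2^2+a^2)dv^2\big).
\end{gather}
\end{proposition}

\begin{proof}
Put $l=\sqrt{h_2^2+a^2}$, $e_1=h_1^{-1}\partial_u$ and $e_2=l^{-1}(\partial_v+a\partial_3)$. The vector $e_1$ is horizontal, so $\omega$ is the form \eqref{lc} multiplied by $h_2/l$:
\begin{gather*}
\omega=-\frac{\partial_vh_1}{l}\,du+\frac{h_2\partial_uh_2}{h_1l}\,dv .
\end{gather*}
Compare it with the form \eqref{lc} written for the coefficients $Nh_1$ and $Nl$. The $du$ terms agree if and only if $\partial_vN=0$. The $dv$ terms agree if and only if $\partial_u(N^2l^2)=N^2\partial_u(h_2^2)$, that is,
\begin{gather*}
\partial_u(N^2a^2)=-h_2^2\,\partial_u(N^2).
\end{gather*}
This is \eqref{par}. It can also be written as $a\,\partial_ua=-l^2N'/N$, while $d\alpha=\partial_ua\,du\wedge dv$.
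\end{proof}

Thus these constraints are parameterized by an orthogonal coordinate system on the plane and two functions $N(u)$, $C(v)$. For instance, polar coordinates $u=r$, $v=\varphi$ with $N=(1+r^2)^{-1}$, $u_0=0$, $C=0$ give $a=\pm r^2$, which is the Heisenberg constraint.

\subsection{Darboux type equations}
Now we prescribe the reduced system and look for the constraint. In isothermal coordinates any kinetic structure is equivalent to
\begin{gather}\label{iso}
(\partial_x,\partial_y,\omega),\qquad \omega=\omega_1dx+\omega_2dy .
\end{gather}
A \emph{realization} of \eqref{iso} consists of a local diffeomorphism $(x,y)\mapsto(q_1,q_2)$ and a constraint \eqref{con} whose reduced structure is equivalent to \eqref{iso}. This means that, for some function $m$, the plane field $D$ has an orthonormal frame $e_1$, $e_2$ which projects to $\exp(-m)\partial_x$, $\exp(-m)\partial_y$ and satisfies $(de_1,e_2)=\omega$.

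For a holonomic constraint and a given metric this is the isometric embedding problem, which Darboux reduced to an equation for the height function, see \cite{hh06}. We follow the same idea, using the classical moving frames of a plane field \cite{am00}. There is no height function now, so we take as unknowns the components of the vertical vector $k=(0,0,1)$:
\begin{gather*}
\gamma_1=(e_1,k),\qquad \gamma_2=(e_2,k),\qquad
\gamma_3=(\nu,k)=\sqrt{1-\gamma_1^2-\gamma_2^2}>0 .
\end{gather*}
Define a matrix $P$ and functions $\varkappa$, $\rho$ by
\begin{gather*}
P_{11}dx+P_{12}dy=d\gamma_1-\gamma_2\omega,\qquad
P_{21}dx+P_{22}dy=d\gamma_2+\gamma_1\omega,\\
\varkappa=\frac{P_{21}-P_{12}}{\gamma_3^2},\qquad
\rho=\partial_y\omega_1-\partial_x\omega_2 .
\end{gather*}

\begin{proposition}\label{p-darb}
Up to isometries of the $(q_1,q_2)$-plane, the realizations of \eqref{iso} are in one-to-one correspondence with the solutions $(\gamma_1,\gamma_2,m)$, $\gamma_1^2+\gamma_2^2<1$, of the system
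\begin{gather}\label{darb}
\det P=\gamma_3^2\rho,\qquad
\partial_xm=\omega_2+\varkappa\gamma_2,\qquad
\partial_ym=-\omega_1-\varkappa\gamma_1 .
\end{gather}
The constraint is nonholonomic exactly where $\varkappa\neq0$.
\end{proposition}

\begin{proof}
Given a realization, let $E$ be the orthogonal matrix with rows $e_1$, $e_2$, $\nu$. Then
\begin{gather*}
dE=\Omega E,\qquad
\Omega=\begin{pmatrix}0&\omega&\beta_1\\-\omega&0&\beta_2\\-\beta_1&-\beta_2&0\end{pmatrix}
\end{gather*}
for some 1-forms $\beta_i$. The vector $\gamma=Ek$ satisfies $d\gamma=\Omega\gamma$, so that
\begin{gather}\label{beta}
\gamma_3\beta_i=P_{i1}dx+P_{i2}dy .
\end{gather}
The matrix $\mathcal R=d\Omega-\Omega\wedge\Omega$ vanishes. Its entry $\mathcal R_{12}=d\omega+\beta_1\wedge\beta_2$ gives the first equation in \eqref{darb}. The vector-valued form $\eta=\exp(m)(e_1dx+e_2dy)$ equals $(dq_1,dq_2,\alpha)$, and
\begin{gather}\label{deta}
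d\eta=\exp(m)\big({-}(\partial_ym+\omega_1)e_1+(\partial_xm-\omega_2)e_2+\varkappa\gamma_3\nu\big)\,dx\wedge dy .
\end{gather}
This vector must be parallel to $k=\gamma_1e_1+\gamma_2e_2+\gamma_3\nu$. We obtain the other two equations, and also $d\alpha=\varkappa\exp(m)\,dx\wedge dy$.

Conversely, take a solution of \eqref{darb} and define $\beta_i$ by \eqref{beta}. Since $|\gamma|=1$, all three components of $d\gamma=\Omega\gamma$ hold, and hence $\mathcal R\gamma=0$. The matrix $\mathcal R$ is skew-symmetric, $\mathcal R_{12}=0$ and $\gamma_3\neq0$. Therefore $\mathcal R=0$.

By the Frobenius theorem $dE=\Omega E$ has an orthogonal solution with $Ek=\gamma$ at one point, and hence everywhere. It is unique up to a constant orthogonal transformation fixing $k$. Define $\eta$ as above. By \eqref{deta} its first two components are closed, so they equal $dq_1$, $dq_2$, where $q_1$, $q_2$ are determined up to constants. These forms are independent because $\gamma_3\neq0$. The third component of $\eta$ is the required form $\alpha$.
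\end{proof}

When $\omega$ is a Levi-Civita form and $\varkappa=0$, the form $\alpha$ is the differential of the height function, and the first equation in \eqref{darb} is the classical Darboux equation. Its type is dictated by the sign of the Gaussian curvature. The extra freedom $\varkappa\neq0$ allows us to make the system hyperbolic whatever the curvature is.

\subsection{Solutions of the Darboux type equations}

\begin{proposition}\label{p-main}
Every smooth kinetic structure is realized near every point by a smooth nonholonomic constraint \eqref{con}. More precisely:
\begin{enumerate}
\item[$1.$] There is a nonempty open set of $1$-jets at $x=0$ such that any three smooth functions $\gamma_1(x,0)$, $\gamma_2(x,0)$, $m(x,0)$ with a jet in this set extend to a smooth solution of \eqref{darb} with $\varkappa\neq0$ near the origin.
\item[$2.$] If $\omega$ is analytic, any analytic data on the line $y=0$ with $\gamma_1^2+\gamma_2^2<1$ and $\gamma_2P_{11}\neq0$ determine a unique analytic solution. Near each point of an open dense set, and after a rotation of the coordinates $x$, $y$, every analytic nonholonomic realization is obtained in this way. The only exceptions are the Heisenberg constraints $\alpha=\mathrm{const}\cdot(q_2dq_1-q_1dq_2)$ and their translates.
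\end{enumerate}
\end{proposition}

\begin{proof}
The entries $P_{11}$, $P_{21}$ contain only $x$-derivatives. Where $\gamma_2P_{11}\neq0$, system \eqref{darb} is equivalent to the chain of formulae
\begin{gather*}
\varkappa=\frac{\partial_xm-\omega_2}{\gamma_2},\qquad
P_{12}=P_{21}-\gamma_3^2\varkappa,\\
P_{22}=\frac{P_{12}P_{21}+\gamma_3^2\rho}{P_{11}},\qquad
\partial_ym=-\omega_1-\varkappa\gamma_1 .
\end{gather*}
They express the $y$-derivatives of $\phi=(\gamma_1,\gamma_2,m)$ in the form
\begin{gather}\label{evol}
\partial_y\phi=\Phi(x,y,\phi,\psi),\qquad \psi=\partial_x\phi,
\end{gather}
and the Jacobi matrix of $\Phi$ with respect to $\psi$ is
\begin{gather*}
\Phi_\psi=\begin{pmatrix}
0&1&*\\
-P_{22}/P_{11}&(P_{12}+P_{21})/P_{11}&*\\
0&0&-\gamma_1/\gamma_2
\end{pmatrix}.
\end{gather*}
Take positive numbers $A$, $B$ with $B^2-A^2=\frac34\rho(0,0)$. Choose $\phi$ and $\partial_x\phi$ at the origin so that
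\begin{gather*}
\gamma_1=0,\qquad \gamma_2=\tfrac12,\qquad P_{11}=A,\qquad P_{21}=B,\qquad \gamma_3^2\varkappa=2B .
\end{gather*}
Then $P_{12}=-B$, $P_{22}=-A$, and the eigenvalues of $\Phi_\psi$ are $0$, $1$, $-1$. For all nearby values of $(x,y,\phi,\psi)$ they remain real and distinct, and $\varkappa\neq0$.

Now regard $\psi$ as an independent unknown and consider the quasilinear system
\begin{gather*}
\partial_y\phi=\Phi,\qquad
\partial_y\psi=\Phi_\psi\,\partial_x\psi+\Phi_\phi\,\psi+\Phi_x,
\end{gather*}
with $\psi=\partial_x\phi$ at $y=0$. Its principal matrix $\operatorname{diag}(0,\Phi_\psi)$ has a real eigenbasis depending smoothly on all the arguments. The system is therefore symmetrizable hyperbolic, and the Cauchy problem for such a system with $C^\infty$ data has a local $C^\infty$ solution, see \cite[Chapter~V]{ch62} and \cite[Chapter~16]{tay11}. For this solution
\begin{gather*}
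\partial_y(\psi-\partial_x\phi)=\Phi_\phi\,(\psi-\partial_x\phi),
\end{gather*}
so $\psi=\partial_x\phi$ everywhere and $\phi$ solves \eqref{evol}. This proves item~1 and, by Proposition~\ref{p-darb}, the existence of a realization.

The first part of item~2 is the Cauchy--Kovalevskaya theorem for \eqref{evol}. Under a rotation of $x$, $y$ the pair $(\gamma_1,\gamma_2)$ transforms as a vector and $P$ as a bilinear form. So we can achieve $\gamma_2P_{11}\neq0$ at a point exactly when $(\gamma_1,\gamma_2)\neq0$ and $P+P^\top\neq0$ there. The first condition is $\alpha\neq0$, which holds on an open dense set.

Since $\beta_i=-(e_i,d\nu)$, the equality $P+P^\top=0$ means that $(X,\partial_Xb)=0$ for all $X\in D$, that is, $\partial_ia_j+\partial_ja_i=0$ for $i,j=1,2$. By analyticity, this either fails on an open dense set or holds identically. In the latter case $\alpha$ is a Killing form on the plane with $d\alpha\neq0$, which is a Heisenberg constraint.
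\end{proof}

Let us apply this to the Levi-Civita structure of a metric, transferring the potential by the same diffeomorphism. We conclude that \emph{every integrable natural system with two degrees of freedom, with a second integral of any degree, is locally the reduction of a nonholonomic particle in $\mathbb R^3$}. The constraints which produce it are the solutions of \eqref{darb} with $\varkappa\neq0$. This is the local answer to the question of \cite{gst16}.

\begin{remark}
The analogous statement for holonomic constraints is the existence of smooth local isometric embeddings into $\mathbb R^3$. A counterexample to it is given in the recent preprint \cite{oai26}.
\end{remark}

\subsection{Nonintegrable free motion}
In the two examples of \cite{bbm15} the free motion is integrable. This is not a consequence of the existence of a multiplier.

\begin{proposition}\label{p-chaos}
There is a nonholonomic constraint \eqref{con}, real analytic on the whole of $\mathbb R^3$ and with a global analytic reducing multiplier, for which every analytic first integral of the reduced free motion is a function of the energy.
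\end{proposition}

We use the following theorem of Kozlov and Bolotin \cite[Chapter~III]{koz96}: if a connected analytic Riemannian surface contains a compact domain with geodesically convex boundary and negative Euler characteristic, then its geodesic flow has no nonconstant analytic integral on the unit tangent bundle. The convex boundary is produced by a corrugation in the spirit of Nash and Kuiper \cite{ku55}.

\begin{proof}
\textit{A surface of small slope.} Let $r$, $\varphi$, $z$ be cylindrical coordinates with unit vectors $\mathbf e_r$, $\mathbf e_\varphi$, $\mathbf e_z$. Fix a smooth compactly supported function $\chi$ with $|\chi|\le1$, $|\chi'|\le1$ and $\chi(\sigma)=\sigma$ near zero. For a large integer $n$ put
\begin{gather*}
R(\varphi)=1+\frac{\cos2n\varphi}{2n^2},\qquad
f=\frac1{4n}\,\chi\Big(n\big(r-R(\varphi)\big)-\frac{64}{n}\Big)\cos n\varphi .
\end{gather*}
The support of $f$ lies in an annulus $r=1+O(1/n)$, and $|\nabla f|\le\sqrt2/4+O(1/n)<1/2$.

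Let $\Gamma(\varphi)$ be the closed curve $r=R(\varphi)$ on the graph $z=f$. On this curve $z=-16n^{-2}\cos n\varphi$ and $\partial_rf=\frac14\cos n\varphi$. Up to terms $O(1/n)$,
\begin{gather*}
\Gamma'=\mathbf e_\varphi,\qquad
\Gamma''=-(1+2\cos2n\varphi)\,\mathbf e_r+16\cos n\varphi\;\mathbf e_z .
\end{gather*}
The vector $T=\mathbf e_r+\frac14\cos n\varphi\;\mathbf e_z$ is tangent to the graph and satisfies
\begin{gather*}
(T,\Gamma')=O(1/n),\qquad (T,\Gamma'')=1+O(1/n).
\end{gather*}
So for large $n$ the geodesic curvature vector of $\Gamma$ is nonzero and points into the region $r>R(\varphi)$.

Replace $f$ by the sum of two distant translates of it. The two curves $\Gamma$ and a large circle in the flat part of the graph bound a compact domain $\Pi$ with Euler characteristic $-1$ and strictly convex boundary. Strict convexity survives $C^1$-small perturbations of the metric. Hence, after convolution with a narrow Gaussian, we may assume that $f$ is analytic on $\mathbb R^2$, still with $|\nabla f|<1/2$.

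\textit{Orthogonal coordinates.} Turn the graph $z=f(x,y)$ through the angle $\pi/4$:
\begin{gather*}
q_1=\frac{x-f}{\sqrt2},\qquad q_2=y,\qquad q_3=\frac{x+f}{\sqrt2}.
\end{gather*}
It becomes an analytic graph $q_3=v(q_1,q_2)$ over the whole plane, with $1/3\le\partial_1v\le3$. The level $v=0$ is a graph over the $q_2$-axis. The field $\nabla v/|\nabla v|^2$ is bounded, hence complete, and each of its orbits meets this level exactly once. Let $u$ be the value of $q_2$ at the meeting point. Then $u$, $v$ are global analytic orthogonal coordinates, and $h_2=|\nabla v|^{-1}\le3$.

\textit{The constraint.} For $0<\varepsilon<2/(9\pi)$ the formulae
\begin{gather*}
N^2=1-\varepsilon\arctan u,\qquad
N^2a^2=1+\varepsilon\int_0^u\frac{h_2^2\,du}{1+u^2}
\end{gather*}
define positive analytic functions $N$ and $a$ on the plane. By Proposition~\ref{p-mult} the constraint $\dot q_3=a\dot v$ is nonholonomic everywhere and has the multiplier $N$. As $\varepsilon\to0$, the reduced metric \eqref{redm} tends to the metric of the graph, with all derivatives on compact sets. For small $\varepsilon$ the boundary of $\Pi$ remains strictly convex, and the Kozlov--Bolotin theorem applies.
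\end{proof}

\section{St\"ackel type systems}\label{s-st}
We turn to first integrals of second order in momenta,
\begin{gather*}
H_2=\tfrac12K+U(q),
\end{gather*}
where $K$ is a quadratic form on $D$. Linear terms can be omitted: by reversibility they form a separate integral, whose square is of this form. We call $K$ a \emph{Killing tensor} if it is conserved by the free motion.

\subsection{Bertrand--Darboux type equation}
Here both $b$ and $V$ may depend on all three coordinates. Following Eisenhart \cite{eis34}, we use the eigenframe of $K$,
\begin{gather*}
K=\xi_2w_1^2+\xi_1w_2^2,\qquad \delta=\xi_1-\xi_2>0,
\end{gather*}
on the open set where the eigenvalues are distinct.

\begin{proposition}\label{p-bd}
The form $K$ is a Killing tensor if and only if
\begin{gather}\label{kil}
e_2\xi_1=e_1\xi_2=0,\qquad
\omega(e_1)=-\tfrac12e_2\ln\delta,\qquad
\omega(e_2)=\tfrac12e_1\ln\delta .
\end{gather}
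The function $H_2$ is a first integral if and only if, in addition,
\begin{gather}\label{pot}
V=\frac{F_1-F_2}{\xi_1-\xi_2},\qquad
U=\frac{\xi_2F_1-\xi_1F_2}{\xi_1-\xi_2},\qquad\text{where}\quad e_2F_1=e_1F_2=0 .
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eqm},
\begin{align*}
\dot H_2={}&\tfrac12(e_1\xi_2)w_1^3+\big(\tfrac12e_2\xi_2-\delta\omega(e_1)\big)w_1^2w_2
+\big(\tfrac12e_1\xi_1-\delta\omega(e_2)\big)w_1w_2^2\\
&+\tfrac12(e_2\xi_1)w_2^3+(e_1U-\xi_2e_1V)w_1+(e_2U-\xi_1e_2V)w_2 .
\end{align*}
The cubic terms vanish exactly under the conditions \eqref{kil}. With $F_i=\xi_iV-U$, the linear terms then become $-(e_1F_2)w_1-(e_2F_1)w_2$.
\end{proof}

If $\xi_1=\xi_2$ on an open set and $D$ is not integrable there, the same computation shows that $H_2$ is an affine function of $H_1$ with constant coefficients. So the assumption $\delta>0$ loses nothing at generic points.

Suppose now that the constraint has the form \eqref{con} and that $V$ and $H_2$ do not depend on $q_3$. Take the projected integral curves of $e_1$, $e_2$ as coordinate lines, and put
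\begin{gather}\label{frame}
e_i=\frac{\mu_i(u_1,u_2)}{\sqrt\delta}\,\frac{\partial}{\partial u_i},\qquad \mu_i>0,\qquad \pi_i=\sqrt\delta\,w_i .
\end{gather}

\begin{proposition}\label{p-nf}
Up to a change of time, the reduced systems with a quadratic integral with distinct eigenvalues are locally exactly the systems
\begin{gather}\label{nf}
\dot u_i=\mu_i\frac{\partial H_1}{\partial\pi_i},\qquad
\dot\pi_i=-\mu_i\frac{\partial H_1}{\partial u_i},\qquad
H_1=\frac{\frac12(\pi_1^2+\pi_2^2)+F_1(u_1)-F_2(u_2)}{\xi_1(u_1)-\xi_2(u_2)} .
\end{gather}
Every choice of the functions $\xi_1>\xi_2$, $F_i$ and $\mu_i>0$ is realized by a nonholonomic constraint. A reducing multiplier exists if and only if
\begin{gather}\label{mu}
\frac{\partial^2}{\partial u_1\partial u_2}\ln\frac{\mu_1}{\mu_2}=0 .
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{kil} and \eqref{pot}, the functions $\xi_i$ and $F_i$ depend only on $u_i$. Substituting \eqref{kil} into \eqref{eqm}, we find
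\begin{gather*}
\dot u_i=\frac{\mu_i\pi_i}{\delta},\qquad
\dot\pi_i=\sqrt\delta\,\Big(\frac{w_1^2+w_2^2}{2}\,e_i\ln\delta-e_iV\Big),
\end{gather*}
which is \eqref{nf}. Conversely, for any $\xi_i$ and $\mu_i$ the formulae \eqref{frame} and \eqref{kil} define a kinetic structure, and Proposition~\ref{p-main} realizes it.

Finally, let $h_i=N\sqrt\delta/\mu_i$. The form \eqref{lc} takes the values $-e_2\ln h_1$ on $e_1$ and $e_1\ln h_2$ on $e_2$. It coincides with $\omega$ if and only if each ratio $N/\mu_i$ depends only on $u_i$. Such a function $N$ exists exactly under the condition \eqref{mu}.
\end{proof}

Thus in general each degree of freedom has its own conformal factor. The separation relations keep the St\"ackel form
\begin{gather}\label{sep}
\tfrac12\delta w_1^2=\xi_1H_1-H_2-F_1,\qquad
-\tfrac12\delta w_2^2=\xi_2H_1-H_2-F_2 .
\end{gather}
The remaining equation $du_1/(\mu_1\pi_1)=du_2/(\mu_2\pi_2)$ separates when \eqref{mu} holds.

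\subsection{The Heisenberg system with an arbitrary potential}
For the constraint \eqref{heis} we have $b=(-q_2,q_1,1)$. The Jacobi matrix of $b$ is skew-symmetric, so $\lambda=0$ for the free motion. Hence the free motion preserves $p$ and $J=q\times p$, and on the constraint $p_3=q_2p_1-q_1p_2=-J_3$.

The Killing equations for this motion were integrated in cylindrical coordinates in \cite[Appendix~A]{ba23}, where the calculation and the final answer are omitted. We need the answer in the following form.

\begin{lemma}\label{l-14}
The Killing tensors of the Heisenberg system are the quadratic forms in $p_1$, $p_2$, $p_3$, $J_1$, $J_2$ with constant coefficients. They form a space of dimension $14$.
\end{lemma}

\begin{proof}
Put
\begin{gather*}
X_1=\partial_1+q_2\partial_3,\qquad X_2=\partial_2-q_1\partial_3,\qquad
Z=[X_1,X_2]=-2\partial_3,\qquad L=X_2X_1 .
\end{gather*}
The operator $Z$ commutes with $X_1$ and $X_2$. The form $K=Ap_1^2+Bp_1p_2+Cp_2^2$ is a Killing tensor if and only if
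\begin{gather*}
X_1A=0,\qquad X_2A=-X_1B,\qquad X_1C=-X_2B,\qquad X_2C=0 .
\end{gather*}
These equations give $ZA=-X_1^2B$ and $ZC=X_2^2B$. Applying $X_2$ to the first relation and $X_1$ to the second one, we obtain
\begin{gather}\label{BB}
X_1(L-2Z)B=0,\qquad X_2(L+3Z)B=0 .
\end{gather}
Hence $L(L-2Z)B=0$ and $(L+Z)(L+3Z)B=0$. The difference of these two equations is
\begin{gather}\label{LZ}
LZB=-\tfrac12Z^2B .
\end{gather}
Applying $Z$ to \eqref{BB}, we now get $X_1Z^2B=X_2Z^2B=0$. So $Z^2B$ is constant, and by the Killing equations so are $Z^2A$ and $Z^2C$.

We have $\partial_3J_1=-p_2$ and $\partial_3J_2=p_1$. Subtracting a quadratic form in $J_1$, $J_2$, we may assume that $\partial_3^2K=0$. Then $\partial_3K$ is a Killing tensor of the Euclidean plane, that is, a quadratic form in $p_1$, $p_2$, $p_3$. Subtracting a combination of the products $p_iJ_1$ and $p_iJ_2$, we arrive at $\partial_3K=cp_3^2$. Then $\partial_3B=-2cq_1q_2$, and \eqref{LZ} gives $c=0$. What remains is a Killing tensor of the plane. The three steps contribute $3+5+6$ parameters.
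\end{proof}

The six-dimensional subspace $\partial_3K=0$ is the one used in \cite{gst16}. For all fourteen parameters the characteristic equations in \eqref{pot} can still be solved.

\begin{proposition}\label{p-quad}
The potentials $V(q_1,q_2,q_3)$ for which the Heisenberg system has an additional quadratic integral are given, near generic points, by \eqref{pot} with $K$ from Lemma~{\rm\ref{l-14}}. For each $K$ not proportional to $|p|^2$ they depend on two arbitrary functions of two variables, and these variables are found by quadratures.
\end{proposition}

\begin{proof}
We must find two independent first integrals of each field $e_i$. By skew-symmetry of the Jacobi matrix of $b$,
\begin{gather*}
(\partial_\nu e_i,\nu)=-\frac{(e_i,\partial_bb)}{|b|^2}=\frac{(b,\partial_{e_i}b)}{|b|^2}=e_i\ln|b| .
\end{gather*}
So $\operatorname{div}e_1=\omega(e_2)+e_1\ln|b|$ and $\operatorname{div}e_2=-\omega(e_1)+e_2\ln|b|$. By \eqref{kil} this means
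\begin{gather*}
\operatorname{div}\frac{e_i}{|b|\sqrt\delta}=0,\qquad i=1,2 .
\end{gather*}
Where $d\xi_2\neq0$, the field $e_1$ has the integral $\xi_2$ and an invariant volume. Its second integral is given by a quadrature according to the Euler--Jacobi theorem \cite{koz13}.

Where $\xi_2$ is locally constant, we have $\omega(e_1)=0$ and also $(\partial_{e_1}e_1,b)=-(e_1,\partial_{e_1}b)=0$. The integral curves of $e_1$ are then straight lines, and the coordinates of their intersections with a transversal plane are the required integrals. The field $e_2$ is treated in the same way.
\end{proof}

Below $r$, $\varphi$, $z=q_3$ are cylindrical coordinates with $r>0$, and $s=|b|=\sqrt{1+r^2}$. The constraint reads $\dot z=-r^2\dot\varphi$.

For instance, $K=|J|^2=|q|^2|p|^2-(q,p)^2$ has on $D$ the eigenvalues $\xi_1=|q|^2$ and $\xi_2=(q,\nu)^2=z^2/s^2$. Integrating $d\varphi=-dz/r^2$ on their level surfaces, we obtain
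\begin{gather*}
F_1=F_1\Big(|q|,\ \varphi+\frac1{2|q|}\ln\frac{|q|+z}{|q|-z}\Big),\qquad
F_2=F_2\Big(\frac zs,\ \varphi+\frac z{2s}\ln\frac{s-1}{s+1}\Big).
\end{gather*}

\subsection{Integrable potentials with a symmetry}
The full phase space has dimension five, so two integrals alone do not guarantee integrability. The constraint \eqref{heis} is invariant under $\partial_z$ and $\partial_\varphi$, and the potentials of \cite{gst16} are invariant under $\partial_z$. We consider all the other combinations $Y=\partial_\varphi+c\,\partial_z$.

\begin{proposition}\label{p-sym}
Let $YV=0$. The Heisenberg system has an additional $Y$-invariant quadratic integral if and only if, near generic points, one of the following holds:
\begin{enumerate}
\item[$1.$] $c\neq0$ and $V=F(r)+(1+r^{-2})\,G(z-c\varphi)$;
\item[$2.$] $c=0$ and $V=(1+r^{-2})\,W(s,z)$, where $W$ is a potential on the Euclidean $(s,z)$-plane which is separable in the elliptic, polar, parabolic or Cartesian coordinates defined by a nonzero Killing tensor
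\begin{gather*}
K_0=c_1(z\dot s-s\dot z)^2+2c_2\dot s(z\dot s-s\dot z)+c_3\dot z^2 .
\end{gather*}
\end{enumerate}
In both cases the equations of motion are integrable by quadratures.
\end{proposition}

\begin{proof}
By Lemma~\ref{l-14}, up to a constant multiple of $|p|^2$, the rotationally invariant Killing tensors are
\begin{gather*}
K=c_1|J|^2+2c_2(p_1J_2-p_2J_1)+c_3p_3^2 .
\end{gather*}
On the space of Killing tensors $\partial_\varphi$ is semisimple, $\partial_z$ is nilpotent, and they commute. For $c\neq0$ the equation $YK=0$ therefore implies $\partial_\varphi K=\partial_zK=0$, so that $c_1=c_2=0$.

\textit{Screw symmetry.} For $K=p_3^2$ we have $\xi_1=r^2/s^2$, $\xi_2=0$, $e_1=\partial_r$, and $e_2$ is parallel to $\partial_\varphi-r^2\partial_z$. The invariant solutions of $e_2F_1=e_1F_2=0$ are $F_1=F_1(r)$ and $F_2=-G(\sigma)$ with $\sigma=z-c\varphi$. This gives item~1. The equations
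\begin{gather*}
\dot r^2=2\big(H_1-F(r)-(1+r^{-2})H_2\big),\qquad
\dot\sigma^2=2(1+cr^{-2})^2\big(H_2-G(\sigma)\big)
\end{gather*}
are integrated one after the other. Then $z$ is found from $\dot z^2=2(H_2-G(\sigma))$.

\textit{Rotational symmetry.} On the constraint,
\begin{gather*}
|p|^2=\frac{s^2}{r^2}(\dot s^2+\dot z^2),\qquad (q,p)=s\dot s+z\dot z,\qquad
p_1J_2-p_2J_1=z|p|^2-\dot z\,(q,p).
\end{gather*}
Hence $K-K_0$ is the product of $\dot s^2+\dot z^2$ and a function of $s$, $z$. The two forms have the same eigendirections, and the differences of their eigenvalues are related by $\delta=\delta_0r^2/s^2$.

The characteristic coordinates $u_1$, $u_2$ of $K_0$ belong to one of the four classical types \cite{sm08}, and can be normalized so that $ds^2+dz^2=\delta_0(du_1^2+du_2^2)$. By Proposition~\ref{p-bd}, the invariant functions $\xi_i$, $F_i$ depend only on $u_i$, and \eqref{pot} becomes
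\begin{gather*}
W=\frac{F_1(u_1)-F_2(u_2)}{\delta_0}.
\end{gather*}
This gives item~2. Since $\delta w_i^2=\delta_0^2\dot u_i^2$, relations \eqref{sep} yield, with suitable signs of the roots,
\begin{gather*}
\frac{du_1}{\sqrt{2(\xi_1H_1-H_2-F_1)}}=\frac{du_2}{\sqrt{2(F_2+H_2-\xi_2H_1)}}=\frac{dt}{\delta_0}.
\end{gather*}
The last quadrature is $d\varphi=-dz/r^2$.
\end{proof}

For example, $K=|J|^2$ and $F_i=\xi_i^2$ give the integrable Heisenberg system
\begin{gather*}
H_1=\frac{|p|^2}{2}+|q|^2+\frac{q_3^2}{1+q_1^2+q_2^2},\qquad
H_2=\frac{|q\times p|^2}{2}+\frac{|q|^2q_3^2}{1+q_1^2+q_2^2}.
\end{gather*}
Its potential is analytic on $\mathbb R^3$ and its energy levels are compact, which is impossible for the potentials $V(q_1,q_2)$ of \cite{gst16}.

\section{Conclusion}
The plane and the sphere, which appear in the known examples, are two instances of a general fact: locally and up to a change of time, one constraint on a Euclidean particle can produce any natural system with two degrees of freedom. The constraints with a prescribed reduced system solve the Darboux type equations \eqref{darb}. The Heisenberg constraints are the only nonholonomic solutions for which every initial curve is characteristic. The constraints with a multiplier are given by \eqref{par}, and the reduced systems with a quadratic integral by \eqref{nf}.

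Two questions are left open. Proposition~\ref{p-main} is local, and we do not know which metrics on a closed disc can be realized as a whole. We also have not classified the potentials without symmetry for which the Heisenberg system has two additional quadratic integrals.

\end{document}
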